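\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{topsep=3pt, itemsep=2pt, parsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
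\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mean}[1]{\bigl\langle #1 \bigr\rangle}

\title{A Matrix Multinomial Theorem, with Extensions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the matrix binomial theorem of Kumar and Meka from two summands to any number. For Hermitian matrices $A_1, \dots, A_m$ and even $k$ (or every $k$, for positive semi-definite matrices), the inequality
\[
\tr\bigl((A_1 + \dots + A_m)^k\bigr) \le \sum_{k_1 + \dots + k_m = k} \binom{k}{k_1, \dots, k_m}\tr\bigl(A_1^{k_1}\cdots A_m^{k_m}\bigr)
\]
holds in the mean along an explicit one-parameter family of rotations. For $m = 2$ the rotations change neither side, and for $m = 3$ we show that the mean cannot be removed. For fixed matrices we prove instead an inequality in the positive semi-definite order, whose limit in high degree gives the multivariate Golden--Thompson inequality. We also obtain a Gagliardo--Nirenberg inequality with sharp constant for circle-valued maps and spherical curves, and Zhang's majorization conjecture in degree six.
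\end{abstract}

\section{Introduction}

Kumar and Meka~\cite{KM} proved that $\tr((A + B)^k) \le \sum_\ell \binom{k}{\ell}\tr(A^\ell B^{k-\ell})$ for Hermitian $A, B$ and even $k$, and for positive semi-definite $A, B$ and all $k$. Our main result is the corresponding multinomial theorem. For a tuple $\bA = (A_1, \dots, A_m)$ of Hermitian matrices, write
\[
Q_k(\bA) := \sum_{k_1 + \dots + k_m = k} \binom{k}{k_1, \dots, k_m} A_1^{k_1}\cdots A_m^{k_m}
\]
for the ordered expansion. For $t \in \R$, let $\bA(t) = (A_1(t), \dots, A_m(t))$ be the tuple in which each matrix is rotated by its predecessors:
\[
A_j(t) := e^{\ii tA_1}\cdots e^{\ii tA_{j-1}}\, A_j\, e^{-\ii tA_{j-1}}\cdots e^{-\ii tA_1}.
\]
Let $\mean{g} := \lim_{T \to \infty}\frac{1}{2T}\int_{-T}^T g(t)\,dt$ be the mean of a function $g$.

\begin{theorem}[Matrix multinomial theorem]
\label{thm:multi}
Let $A_1, \dots, A_m$ be $d \times d$ Hermitian matrices and let $k \ge 0$ be an integer. If $k$ is even, or if every $A_j$ is positive semi-definite, then
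\begin{equation}
\label{eq:multi}
\mean{\tr\bigl((A_1(t) + \dots + A_m(t))^k\bigr)} \le \mean{\tr Q_k(\bA(t))}.
\end{equation}
Both means exist and are real.
\end{theorem}

For $m = 2$, the pair $\bA(t)$ is $\bA$ conjugated by the single unitary $e^{\ii tA_1}$. Neither trace then depends on $t$, and~\eqref{eq:multi} is the theorem of~\cite{KM}. For $m = 3$ and every $k \ge 4$, the left trace at $t = 0$ can exceed the right trace at \emph{all} times (Proposition~\ref{prop:nogo}). What does hold at $t = 0$ is a matrix inequality (Theorem~\ref{thm:pointwise}). Our notation is as follows.
\begin{itemize}[nosep]
\item $\Herm^d$, $\Herm_+^d$ and $\mathrm{U}(d)$ are the Hermitian, positive semi-definite (PSD) and unitary $d \times d$ matrices. We write $X \preceq Y$ if $Y - X \in \Herm_+^d$.
\item $\|X\|_F$ and $\|X\|_{\op}$ are the Frobenius and operator norms, $[X, Y] := XY - YX$, and $\re X := \frac12(X + X^*)$. For real $x$, $x_+ := \max(x, 0)$.
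\item $H(t) := A_1(t) + \dots + A_m(t)$, so that $H(0) = A_1 + \dots + A_m$.
\item $\T := \R/2\pi\Z$, and integrals over $\T^\nu$ use the uniform probability measure.
\end{itemize}
As a first example, the mean disappears when one of three matrices is random and suitably symmetric.

\begin{corollary}[Trinomial inequality]
\label{cor:trinomial}
Let $A, B \in \Herm^d$, and let $C \in \Herm^d$ be a bounded random matrix such that $e^{\ii tB}Ce^{-\ii tB}$ has the law of $C$ for every $t$. If $k$ is even, or if all three matrices are PSD, then
\[
\E\tr\bigl((A + B + C)^k\bigr) \le \sum_{a + b + c = k}\binom{k}{a, b, c}\tr\bigl(A^a B^b\, \E[C^c]\bigr).
\]
\end{corollary}
\begin{proof}
For $\bA = (A, B, C)$, the tuple $\bA(t)$ is $(A, B, e^{\ii tB}Ce^{-\ii tB})$ conjugated by $e^{\ii tA}$. So the expectations of the two traces in~\eqref{eq:multi} do not depend on $t$. Take expectations in~\eqref{eq:multi} and use bounded convergence.
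\end{proof}

\paragraph{Related Work}
The closest result is that of Kumar and Meka~\cite{KM}, who treat two matrices and all functions with convex second derivative. This class of functions had appeared in Hein\"avaara's comparison of free and classical convolution~\cite{Heinavaara}; see also Soong~\cite{Soong}. Their two-term results can be iterated when the summands are free, or are rotated by independent Haar unitaries. In the setting of Theorem~\ref{thm:multi} such an induction stalls, because after the first step a non-scalar weight such as $\E[C^c]$ sits inside the trace. We do use the two-matrix theorem of~\cite{KM} (recalled as Theorem~\ref{thm:km}), but we apply it once, to a large auxiliary pair that encodes all $m$ matrices. This pair is a finite model of the crossed product construction, which turns a derivation into a commutator. The limit we take is of the type studied by Kac, Murdock and Szeg\H{o}~\cite{KMS}.

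The Golden--Thompson inequality~\cite{Golden, Thompson} meets a similar obstacle: its direct analogue for three matrices is false. Lieb~\cite{Lieb} found a three-matrix substitute, and Sutter, Berta and Tomamichel~\cite{SBT} extended it to any number of matrices (see also~\cite{HKT}). The rotations $\bA(t)$ are the ones that occur in~\cite{SBT}. Theorem~\ref{thm:pointwise} is a version of their inequality in each finite degree. Its proof rests on a Landau--Kolmogorov type inequality for curves on a sphere.

For two matrices, Zhang~\cite{Zhang} conjectured that the eigenvalues of $(A + B)^k$ are weakly majorized by those of $\re Q_k(A, B)$, and proved this for $k = 3, 4$. By~\cite{KM}, the conjecture fails for $k = 5$ and its trace case holds for even $k$. Theorem~\ref{thm:six} proves the whole conjecture for $k = 6$. We do not settle it for even $k \ge 8$, or for PSD matrices and odd $k \ge 5$.

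\paragraph{AI Acknowledgements} The proofs and the text of this paper were produced by an AI system.

\section{Main Proof}
\label{sec:main}

Let $\F$ be the set of $f \in C^2(\R)$ that grow at most polynomially and have $f''$ convex. It contains all cubic polynomials, $x^k$ for even $k$, and $x_+^p$ and $|x|^p$ for real $p \ge 3$.

Fix $A_1, \dots, A_m \in \Herm^d$. Let $\Omega$ be the set of sums $\lambda_1 + \dots + \lambda_m$ in which $\lambda_j$ is an eigenvalue of $A_j$. Expanding each exponential in its eigenbasis gives matrices $M_\omega$ with
\begin{equation}
\label{eq:curve}
M(t) := e^{\ii tA_1}\cdots e^{\ii tA_m} = \sum_{\omega \in \Omega} M_\omega e^{\ii\omega t}.
\end{equation}
Both sides of~\eqref{eq:multi} can be read off from this curve in $\mathrm{U}(d)$.

\begin{lemma}
\label{lem:curve}
For every $k \ge 0$:
(i)~$Q_k(\bA(t)) = (-\ii)^k M^{(k)}(t)M(t)^*$, and in particular $H(t) = -\ii M'(t)M(t)^*$.
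(ii)~$\mean{\tr Q_k(\bA(t))} = \sum_{\omega \in \Omega}\|M_\omega\|_F^2\,\omega^k$.
\end{lemma}
\begin{proof}
Put $V_j := e^{\ii tA_1}\cdots e^{\ii tA_j}$ and $V_0 := I$. Then $e^{\ii sA_j(t)} = V_{j-1}e^{\ii(t + s)A_j}V_j^*$, so the product over $j$ telescopes:
\begin{equation}
\label{eq:cocycle}
e^{\ii sA_1(t)}\cdots e^{\ii sA_m(t)} = M(t + s)M(t)^* \qquad (t \in \R,\ s \in \C).
\end{equation}
Differentiating $k$ times at $s = 0$ gives (i). For (ii), insert~\eqref{eq:curve} into (i) and note that $e^{\ii(\omega - \omega')t}$ has mean zero unless $\omega = \omega'$.
\end{proof}

Theorem~\ref{thm:multi} therefore compares the eigenvalues of the velocity $-\ii M'M^*$ with the Fourier spectrum of $M$. The number of factors no longer appears, and we prove the comparison for every smooth unitary-valued map on a torus.

\begin{lemma}[Main Technical Lemma]
\label{lem:main}
Let $G : \T^\nu \to \mathrm{U}(d)$ be smooth, with Fourier series $G(\theta) = \sum_{n \in \Z^\nu} G_n e^{\ii n\cdot\theta}$. Let $\alpha \in \R^\nu$ and $\partial_\alpha := \alpha\cdot\nabla$. Then, for every $f \in \F$,
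\begin{equation}
\label{eq:torus}
\int_{\T^\nu}\tr f\bigl(-\ii(\partial_\alpha G)G^*\bigr)\,d\theta \le \sum_{n \in \Z^\nu}\|G_n\|_F^2\, f(\alpha\cdot n).
\end{equation}
\end{lemma}

The matrix $-\ii(\partial_\alpha G)G^*$ is Hermitian because $GG^* = I$.

\begin{proof}[Proof of Theorem~\ref{thm:multi} from Lemma~\ref{lem:main}]
Let $\alpha_1, \dots, \alpha_\nu$ be a $\Z$-basis of the subgroup of $\R$ generated by $\Omega \cup \{1\}$. Each $\omega \in \Omega$ equals $\alpha\cdot n(\omega)$ for a unique $n(\omega) \in \Z^\nu$. Put $G(\theta) := \sum_\omega M_\omega e^{\ii n(\omega)\cdot\theta}$, so that $G(t\alpha) = M(t)$.

By the Kronecker--Weyl theorem, the line $t \mapsto t\alpha$ is dense and equidistributed in $\T^\nu$. Density shows that $G$ is unitary everywhere. By Lemma~\ref{lem:curve}(i), the value of $-\ii(\partial_\alpha G)G^*$ at $t\alpha$ is $H(t)$. Equidistribution then shows that $\mean{\tr f(H(t))}$ exists and equals the left side of~\eqref{eq:torus}. Hence
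\begin{equation}
\label{eq:meanf}
\mean{\tr f(H(t))} \le \sum_{\omega \in \Omega}\|M_\omega\|_F^2\, f(\omega) \qquad (f \in \F).
\end{equation}
If $k$ is even or $k \le 3$, take $f(x) = x^k$ and use Lemma~\ref{lem:curve}(ii). If the $A_j$ are PSD and $k \ge 4$, then $H(t) \in \Herm_+^d$ and $\Omega \subseteq [0, \infty)$, and we take $f(x) = x_+^k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

We need the following result, which is the fourth-order trace inequality of~\cite[Section~3]{KM} restricted to $\F$.

\begin{theorem}[Kumar--Meka]
\label{thm:km}
Let $A = \sum_i \lambda_i u_i u_i^*$ and $B = \sum_j \mu_j v_j v_j^*$ be Hermitian matrices of the same size, where $(u_i)$ and $(v_j)$ are orthonormal bases. For every $f \in \F$,
\begin{equation}
\label{eq:km}
\tr f(A + B) \le \sum_{i,j}|u_i^* v_j|^2 f(\lambda_i + \mu_j).
\end{equation}
\end{theorem}

We first treat $\nu = 1$ and $\alpha = 1$. Fix a smooth $G : \T \to \mathrm{U}(d)$ and $f \in \F$, and put
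\[
X := -\ii G'G^* = \sum_{n, n' \in \Z} n\, G_n G_{n'}^*\, e^{\ii(n - n')\theta}.
\]
Let $K, \ell \ge 1$ be integers and $N := (K + 1)\ell$. Let $\phi : \Z \to \R$ be the $N$-periodic sawtooth with
\[
\phi(y) := y \quad (0 \le y \le \ell), \qquad \phi(y) := (N - y)/K \quad (\ell \le y \le N).
\]
It has slope $1$ for $\ell$ steps and slope $-1/K$ for $K\ell$ steps. In particular, $|\phi(y + n) - \phi(y)| \le |n|$. On $\C^N$, with basis $(e_y)_{y \in \Z/N\Z}$, let $Se_y := e_{y+1}$ and $De_y := \phi(y)e_y$. On $\C^N \otimes \C^d$ define
\[
U := \sum_{n \in \Z} S^n \otimes G_n, \qquad A := D \otimes I, \qquad B := -UAU^*.
\]
Diagonalizing $S$ turns $U$ into $\bigoplus_{j=1}^N G(2\pi j/N)$, so $U$ is unitary. Let $L(\ell)$ and $R(\ell)$ be the left and right sides of~\eqref{eq:km} for this pair, where $(u_i)$ is the standard basis and $v_j := Uu_j$.

\paragraph{Proof idea.} On Fourier coefficients, differentiation is a commutator with a diagonal matrix of slope $1$. A function on a cycle cannot have slope $1$ everywhere, so $\phi$ must come back down. Claims~\ref{clm:R} and~\ref{clm:L} show that, as $\ell \to \infty$ with $K$ fixed, each of the two slopes contributes a rescaled copy of~\eqref{eq:torus}. The descent is $K$ times longer than the ascent, but its gap per site is $O(K^{-2})$. Its contribution to the gap therefore vanishes as $K \to \infty$.

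\begin{claim}
\label{clm:R}
$\lim_{\ell \to \infty} R(\ell)/\ell = \sum_{n}\|G_n\|_F^2\bigl(f(n) + Kf(-n/K)\bigr)$.
\end{claim}
\begin{proof}
The vector $e_x \otimes e_a$ is an eigenvector of $A$ with eigenvalue $\phi(x)$, and $U(e_y \otimes e_b)$ is an eigenvector of $B$ with eigenvalue $-\phi(y)$. The $(y + n, y)$ block of $U$ is $G_n^{[N]} := \sum_{j \in \Z} G_{n + jN}$. Thus
\[
\frac{R(\ell)}{\ell} = \sum_{-N/2 < n \le N/2}\bigl\|G_n^{[N]}\bigr\|_F^2 \cdot \frac{1}{\ell}\sum_{y=1}^{N} f\bigl(\phi(y + n) - \phi(y)\bigr).
\]
Fix $n$. Unless $y$ is within distance $|n|$ of a corner of $\phi$, the difference $\phi(y + n) - \phi(y)$ equals $n$ on the ascent and $-n/K$ on the descent. So the second factor tends to $f(n) + Kf(-n/K)$, while $G_n^{[N]} \to G_n$.

The second factor is at most $(K + 1)\max_{|x| \le |n|}|f(x)|$ in modulus, which grows polynomially in $n$. For $|n| \le N/2$ we have $\|G_n^{[N]}\|_F \le \sum_{|n'| \ge |n|}\|G_{n'}\|_F$, which decays faster than any power of $|n|$. Dominated convergence finishes the proof.
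\end{proof}

\begin{claim}
\label{clm:L}
$\lim_{\ell \to \infty} L(\ell)/\ell = \int_\T\bigl(\tr f(X) + K\tr f(-X/K)\bigr)\,d\theta$.
\end{claim}
\begin{proof}
Let $D_n e_y := (\phi(y + n) - \phi(y))e_y$. Then $[D, S^n] = S^n D_n$ and $\|D_n\|_{\op} \le |n|$, and
\[
A + B = [A, U]U^* = \sum_{n, n' \in \Z} S^n D_n S^{-n'} \otimes G_n G_{n'}^*.
\]
Both $\|A + B\|_{\op}$ and $\|X\|_{\op}$ are at most $\sum_n |n|\,\|G_n\|_{\op}$, which does not depend on $\ell$. By the Weierstrass approximation theorem, it suffices to prove the limit for the monomials $f(x) = x^p$. The case $p = 0$ is clear. For $p \ge 1$,
\[
\tr\bigl((A + B)^p\bigr) = \sum_{n_1, n_1', \dots, n_p, n_p'} \tr\Bigl(\prod_{j=1}^p G_{n_j}G_{n_j'}^*\Bigr)\, \tr\Bigl(\prod_{j=1}^p S^{n_j}D_{n_j}S^{-n_j'}\Bigr).
\]
The last trace has modulus at most $N\prod_j |n_j|$. Fix the indices and let $\ell$ be large. This trace then vanishes unless $\sum_j (n_j - n_j') = 0$. In that case the product is diagonal, and at every site far enough from the corners its entry is $\sigma^p\prod_j n_j$, where $\sigma$ is the slope of $\phi$ at that site. The trace is therefore $\ell\,(1 + K(-1/K)^p)\prod_j n_j + O(1)$. By dominated convergence,
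\[
\frac{\tr((A + B)^p)}{\ell} \longrightarrow \bigl(1 + K(-1/K)^p\bigr)\sum_{\sum_j (n_j - n_j') = 0}\tr\Bigl(\prod_{j=1}^p n_j G_{n_j}G_{n_j'}^*\Bigr),
\]
and the last sum equals $\int_\T \tr(X^p)\,d\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\nu = 1$, and for $\sigma \in \R$ put
\[
\Delta(\sigma) := \sum_n \|G_n\|_F^2\, f(\sigma n) - \int_\T \tr f(\sigma X)\,d\theta.
\]
Theorem~\ref{thm:km} and the two claims give $\Delta(1) + K\Delta(-1/K) \ge 0$ for every $K$. By Parseval's identity, $\sum_n\|G_n\|_F^2 = d$ and $\sum_n n\|G_n\|_F^2 = \int_\T \tr X\,d\theta$. So $\Delta$ is unchanged when an affine function is subtracted from $f$. There are constants $c, r$ with $|f(x) - f(0) - f'(0)x| \le c\,x^2(1 + |x|)^r$ for all $x$, and hence $\Delta(\sigma) = O(\sigma^2)$ as $\sigma \to 0$. Letting $K \to \infty$ gives $\Delta(1) \ge 0$. This is~\eqref{eq:torus} for $\nu = 1$ and $\alpha = 1$.

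Now let $\nu$ be arbitrary and $\alpha = \beta/q$, with $\beta \in \Z^\nu$ and an integer $q \ge 1$. For each $\theta \in \T^\nu$, apply the case just proved to the loop $t \mapsto G(\theta + t\beta)$ and the function $x \mapsto f(x/q)$. The $j$th Fourier coefficient of this loop is $\sum_{n\cdot\beta = j} G_n e^{\ii n\cdot\theta}$, and the integral over $\theta$ of its squared Frobenius norm is $\sum_{n\cdot\beta = j}\|G_n\|_F^2$. Integrating the inequality over $\theta$ thus gives~\eqref{eq:torus} for rational $\alpha$. Both sides of~\eqref{eq:torus} are continuous in $\alpha$, so it holds for all $\alpha \in \R^\nu$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

We keep the notation $M$, $M_\omega$ and $\Omega$ from~\eqref{eq:curve}. We first allow general functions, and then determine what remains true without the mean.

\subsection{Functions with Convex Second Derivative}

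Let $a$ be the sum of the least eigenvalues of the $A_j$, and $b$ the sum of their greatest eigenvalues. The interval $[a, b]$ contains $\Omega$ and the spectrum of every $H(t)$.

\begin{theorem}[Fourth-order inequality for $m$ matrices]
\label{thm:general}
Let $f \in C([a, b]) \cap C^2((a, b))$, and put
\[
\Gamma(f) := \sum_{\omega \in \Omega}\|M_\omega\|_F^2\, f(\omega) - \mean{\tr f(H(t))}, \qquad
\kappa := \Bigl\langle\Bigl\|\sum_{i < j}[A_i(t), A_j(t)]\Bigr\|_F^2\Bigr\rangle.
\]
If $f''$ is convex, then $\Gamma(f) \ge 0$. For every $f \in C^4([a, b])$,
\[
\frac{\kappa}{24}\min_{[a, b]} f^{(4)} \le \Gamma(f) \le \frac{\kappa}{24}\max_{[a, b]} f^{(4)}.
\]
\end{theorem}
\begin{proof}
If $a = b$, all the $A_j$ are scalar and $\Gamma(f) = \kappa = 0$. Otherwise let $c := (a + b)/2$ and $0 < \rho < 1$. The function $f_\rho(x) := f(c + \rho(x - c))$ is $C^2$ on a neighborhood of $[a, b]$. If $f''$ is convex, then $f_\rho''$ is convex and has finite one-sided slopes at $a$ and $b$. Continue $f_\rho''$ affinely outside $[a, b]$ with these slopes. This gives a member of $\F$ that agrees with $f_\rho$ on $[a, b]$. So $\Gamma(f_\rho) \ge 0$ by~\eqref{eq:meanf}, and $f_\rho \to f$ uniformly on $[a, b]$ as $\rho \to 1$.

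For the second statement, $Q_2(\bA(t)) = H(t)^2 + \sum_{i < j}[A_i(t), A_j(t)]$ is a decomposition into a Hermitian and a skew-Hermitian matrix. By Lemma~\ref{lem:curve}(i),
\[
\sum_\omega \|M_\omega\|_F^2\,\omega^4 = \mean{\|M''(t)\|_F^2} = \mean{\|Q_2(\bA(t))\|_F^2} = \mean{\tr(H(t)^4)} + \kappa.
\]
Thus $\Gamma(x^4) = \kappa$. Now apply the first statement to $f - \frac{1}{24}(\min f^{(4)})x^4$ and $\frac{1}{24}(\max f^{(4)})x^4 - f$.
\end{proof}

\subsection{The Mean Cannot Be Removed}

For $k = 2n$, the right side of~\eqref{eq:multi} also equals $\mean{\|Q_n(\bA(t))\|_F^2}$. By analogy with~\cite{SBT}, one might hope to bound $\tr(H(0)^k)$ by some weighted average of $\tr Q_k(\bA(t))$ or of $\|Q_n(\bA(t))\|_F^2$. No probability weight achieves this.

\begin{proposition}
\label{prop:nogo}
For every $k \ge 4$ there is a triple $\bA$ of positive definite $3 \times 3$ matrices with $\tr(H(0)^k) > \sup_t|\tr Q_k(\bA(t))|$. For every $n \ge 3$ there is such a triple with $\tr(H(0)^{2n}) > \sup_t\|Q_n(\bA(t))\|_F^2$.
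\end{proposition}
\begin{proof}
Let $B := e_1e_1^*$, $Z := e_1e_2^* + e_2e_1^*$ and $A := -B + \varepsilon Z$. Let $C$ be real symmetric with eigenvalues $c_1, c_2, c_3 > 3$. We work with $\bA = (A, B, C)$. The triple $(A + 2I, B + I, C - 3I)$ has the same $H(0)$ and the same $Q_k(\bA(t))$, and it is positive definite for small $\varepsilon$.

The recursion $Q_{j+1}(A, B) = AQ_j(A, B) + Q_j(A, B)B$ gives
\[
Q_j(A, B) = \varepsilon\bigl((-1)^{j-1}e_1e_2^* + e_2e_1^*\bigr) + O(\varepsilon^2) \qquad (j \ge 1).
\]
The tuple $\bA(t)$ is a unitary conjugate of $(A, B, C_t)$, where $C_t := e^{\ii tB}Ce^{-\ii tB}$. Since $Q_k(A, B, C_t) = \sum_j\binom{k}{j}Q_j(A, B)C_t^{k-j}$, we have, uniformly in $t$,
\[
Q_k(A, B, C_t) = C_t^k + \varepsilon\, e_1e_2^*\bigl(C_t^k - (C_t - I)^k\bigr) + \varepsilon\, e_2e_1^*\bigl((C_t + I)^k - C_t^k\bigr) + O(\varepsilon^2).
\]
Consequently $|\tr Q_k(\bA(t))|$, and also $\|Q_n(\bA(t))\|_F^2$ when $k = 2n$, have the form
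\[
\tr(C^k) + \varepsilon\cos t\cdot g(C)_{12} + O(\varepsilon^2).
\]
Here $g(x) = (x + 1)^k - (x - 1)^k$ in the first case, and $g(x) = 2x^n((x + 1)^n - (x - 1)^n)$ in the second. On the other hand,
\[
\tr(H(0)^k) = \tr\bigl((C + \varepsilon Z)^k\bigr) = \tr(C^k) + 2k\varepsilon\,(C^{k-1})_{12} + O(\varepsilon^2).
\]
So it suffices to find $C$ with $g(C)_{12} = 0$ and $(C^{k-1})_{12} > 0$, and to take $\varepsilon > 0$ small.

In both cases $g$ has a nonzero coefficient at $x^{k-3}$, and $k - 3 \ge 1$. Hence $1$, $g$ and $x^{k-1}$ are linearly independent, and we can choose $c_1, c_2, c_3 > 3$ on which they remain independent. There is then a unit vector $y \in \R^3$ with $\sum_l y_l = \sum_l y_l\,g(c_l) = 0$ and $\sum_l y_l c_l^{k-1} > 0$. Let $O$ be an orthogonal matrix whose first two rows are $(1, 1, 1)/\sqrt3$ and $y$. Then $C := O\diag(c_1, c_2, c_3)O^*$ has the required properties.
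\end{proof}

\subsection{A Matrix Inequality for Fixed Matrices}

Although no single weight works for the trace, there is a weight for each eigenvalue. For $j \ge 0$ put
\[
q_j(x) := \frac{(1 + x)^j - (1 - x)^j}{2x}.
\]
For $j \ge 1$, this polynomial has value $j$ at $0$ and roots $\pm\ii\tan(\pi l/j)$, $1 \le l < j/2$. Thus
\begin{equation}
\label{eq:product}
q_j(x) = j\prod_{1 \le l < j/2}\bigl(1 + x^2\cot^2(\pi l/j)\bigr).
\end{equation}
Let $w_n$ be the probability measure on $\R$ with characteristic function $n/q_n(x)$. By~\eqref{eq:product}, it is a convolution of two-sided exponential laws (the point mass at $0$ if $n \le 2$).

\begin{theorem}[Multinomial inequality in the PSD order]
\label{thm:pointwise}
Let $A_1, \dots, A_m \in \Herm^d$ and $n \ge 1$. For every $r > 0$,
\begin{equation}
\label{eq:pointwise}
n r^{2n-2}(A_1 + \dots + A_m)^2 - (n - 1)r^{2n}I \preceq \int_\R Q_n(\bA(t/r))\,Q_n(\bA(t/r))^*\,w_n(dt).
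\end{equation}
In particular, if $\psi$ is a unit vector and $r := \|(A_1 + \dots + A_m)\psi\| > 0$, then
\begin{equation}
\label{eq:vector}
r^{2n} \le \int_\R\bigl\|Q_n(\bA(t/r))^*\psi\bigr\|^2\,w_n(dt).
\end{equation}
No other probability measure makes~\eqref{eq:pointwise} true for all tuples.
\end{theorem}
\begin{proof}
For $n = 1$ the two sides of~\eqref{eq:pointwise} are equal, so let $n \ge 2$. Fix a unit vector $\psi$, and put $\gamma(t) := M(t/r)^*\psi$ and $s_j(t) := \|\gamma^{(j)}(t)\|^2$. Then $s_0 = 1$, and $s_j(t) = r^{-2j}\|Q_j(\bA(t/r))^*\psi\|^2$ by Lemma~\ref{lem:curve}(i). So we must show that
\begin{equation}
\label{eq:LK}
\int s_n\,dw_n - n\,s_1(0) + (n - 1) \ge 0.
\end{equation}

For $j \ge 1$ we have $s_{j-1}'' = 2s_j + 2\re\bigl((\gamma^{(j+1)})^*\gamma^{(j-1)}\bigr)$. Therefore
\[
v_j := s_{j+1} - 2s_j + s_{j-1} + s_{j-1}'' = \bigl\|\gamma^{(j+1)} + \gamma^{(j-1)}\bigr\|^2 \ge 0.
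\]
These functions are finite sums of exponentials $e^{\ii xt}$ with $x$ real. Writing $\hat s_j$ and $\hat v_j$ for the coefficients of $e^{\ii xt}$, we get $\hat v_j = \hat s_{j+1} - 2\hat s_j + (1 - x^2)\hat s_{j-1}$. The polynomials $q_j$ satisfy $q_0 = 0$, $q_1 = 1$ and $q_{j+1} - 2q_j + (1 - x^2)q_{j-1} = 0$. So the following sum telescopes:
\[
\sum_{j=1}^{n-1} q_{n-j}\,\hat v_j = \hat s_n - q_n\,\hat s_1 + (1 - x^2)q_{n-1}\,\hat s_0.
\]
Multiply by $n/q_n(x)$ and sum over the frequencies $x$. Since $\hat s_0$ is $1$ at $x = 0$ and vanishes elsewhere, the right side becomes the left side of~\eqref{eq:LK}.

It remains to see that $q_j/q_n$ is the Fourier transform of a finite positive measure for $1 \le j < n$, for then the left side becomes a sum of integrals of the $v_j$ against positive measures. Pair the factors with the same $l$ in~\eqref{eq:product}. This writes $q_j/q_n$ as $j/n$ times a product of terms
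\[
\frac{1 + \beta x^2}{1 + \beta' x^2} = \frac{\beta}{\beta'} + \Bigl(1 - \frac{\beta}{\beta'}\Bigr)\frac{1}{1 + \beta' x^2}, \qquad 0 \le \beta < \beta'.
\]
Each term is a characteristic function. This proves~\eqref{eq:pointwise}, and~\eqref{eq:vector} follows by evaluating at $\psi$.

For uniqueness, suppose that~\eqref{eq:pointwise} always holds with a probability measure $w$. Let $x \ne 0$, $r = 1$, $A_2 := x\,e_1e_1^*$ and $A_1 := I - A_2 + \varepsilon Z$, where $Z := e_1e_2^* + e_2e_1^*$. The recursion used in Proposition~\ref{prop:nogo} gives
\[
Q_n(\bA) = I + \frac{\varepsilon}{x}\Bigl(\bigl(1 - (1 - x)^n\bigr)e_1e_2^* + \bigl((1 + x)^n - 1\bigr)e_2e_1^*\Bigr) + O(\varepsilon^2).
\]
So $Q_n(\bA)Q_n(\bA)^* = I + 2\varepsilon q_n(x)Z + O(\varepsilon^2)$, and passing to $\bA(t)$ conjugates this by $e^{\ii tA_1}$. The left side of~\eqref{eq:pointwise} is $I + 2n\varepsilon Z + O(\varepsilon^2)$. Both signs of $\varepsilon$ are allowed, so the derivatives of the two sides at $\varepsilon = 0$ agree. Their $(1, 2)$ entries give $n = q_n(x)\int e^{-\ii xt}\,w(dt)$. Hence $w = w_n$.
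\end{proof}

\section{Applications}
\label{sec:applications}

We give four applications. The first and third use Lemma~\ref{lem:main}, the second uses Theorem~\ref{thm:pointwise}, and the fourth uses matrix versions of the squares $v_j$ from its proof.

\subsection{Sums Along a Chain of Bases}

For $1 \le j \le m$, write $A_j = \sum_{i=1}^d\lambda_{j,i}\,u_{j,i}u_{j,i}^*$ in an orthonormal eigenbasis. Let $U_j := \sum_i e^{\ii\theta_{j,i}}u_{j,i}u_{j,i}^*$, where the phases $\theta_{j,i}$ are independent and uniform, and put
\[
X_j := U_1\cdots U_{j-1}\,A_j\,U_{j-1}^*\cdots U_1^*.
\]
Let $(i_1, \dots, i_m)$ be the Markov chain on $\{1, \dots, d\}$ in which $i_1$ is uniform and the step from $i_j$ to $i_{j+1}$ has probability $|u_{j,i_j}^*u_{j+1,i_{j+1}}|^2$. It describes successive measurements in the $m$ eigenbases, starting from the maximally mixed state.

\begin{corollary}[Comparison with a Markov chain]
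\label{cor:markov}
For every $f \in \F$,
\[
\frac{1}{d}\,\E\tr f(X_1 + \dots + X_m) \le \E f(\lambda_{1,i_1} + \dots + \lambda_{m,i_m}).
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:main} to $G(\theta) := U_1\cdots U_m$ on $\T^{md}$ with $\alpha := (\lambda_{j,i})$. Then $-\ii(\partial_\alpha G)G^* = \sum_j X_j$. Distinct paths $(i_1, \dots, i_m)$ give distinct frequencies $n$, and $\alpha\cdot n = \sum_j\lambda_{j,i_j}$. The corresponding coefficient is $\prod_j u_{j,i_j}u_{j,i_j}^*$, whose squared Frobenius norm is $d$ times the probability of the path.
\end{proof}

The nesting of the rotations matters: the analogous bound fails when many matrices are rotated independently in one common basis. On $\C^{N+1}$, with basis $e_0, \dots, e_N$, let $B := \diag(-N/4, -1, \dots, -1)$ and $Y_l := \zeta_l e_0e_l^* + \bar\zeta_l e_le_0^*$, where $\zeta_1, \dots, \zeta_N$ are independent and uniform on the unit circle. The sum $B + \sum_l Y_l$ has a compression equal to $\begin{psmallmatrix} -N/4 & \sqrt N \\ \sqrt N & -1\end{psmallmatrix}$. For $N > 4$ it thus has an eigenvalue above $1$, so $\tr((B + \sum_l Y_l)_+^3) > 1$. The classical counterpart at a basis vector adds independent samples from the spectral measures of the summands at that vector. This gives $-1 \pm 1 \le 0$ at $e_l$ for $l \ge 1$, and $-N/4$ plus $N$ random signs at $e_0$. The total expectation of $x_+^3$ tends to $0$ as $N \to \infty$.

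\subsection{The Multivariate Golden--Thompson Inequality}

Letting $n \to \infty$ in Theorem~\ref{thm:pointwise} gives a proof, without complex interpolation, of the following known consequence of the inequality of~\cite{SBT}. It is the Golden--Thompson inequality for $m = 2$ and, as shown in~\cite{SBT}, Lieb's inequality~\cite{Lieb} for $m = 3$.

\begin{corollary}[Sutter--Berta--Tomamichel]
\label{cor:sbt}
For $A_1, \dots, A_m \in \Herm^d$,
\[
\tr\bigl(e^{A_1 + \dots + A_m}\bigr) \le \int_\R\bigl\|e^{(1/2 + \ii\tau)A_1}\cdots e^{(1/2 + \ii\tau)A_m}\bigr\|_F^2\,\frac{\pi\,d\tau}{2\cosh^2(\pi\tau)}.
\]
\end{corollary}
\begin{proof}
Let $\psi$ be a unit eigenvector of $H(0)$ with eigenvalue $h$. For large $n$, apply~\eqref{eq:vector} to the matrices $\frac1m I + \frac{1}{2n}A_j$, for which $r = 1 + \frac{h}{2n}$. The left side tends to $e^h$. Substitute $\tau = t/(2nr)$. The ordered expansion on the right side is then
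\[
\sum_{j=0}^n\binom{n}{j}(2n)^{-j}Q_j(\bA(\tau)).
\]
Since $\|Q_j(\bA(\tau))\|_{\op} \le (\sum_i\|A_i\|_{\op})^j$, it converges uniformly in $\tau$ to $e^{A_1(\tau)/2}\cdots e^{A_m(\tau)/2}$. By~\eqref{eq:cocycle}, this limit is $M(\tau - \ii/2)M(\tau)^*$.

The law of $\tau$ has characteristic function $n/q_n(x/(2nr))$. This tends to $(x/2)/\sinh(x/2)$, the characteristic function of the density $\pi/(2\cosh^2(\pi\tau))$. By L\'evy's continuity theorem,
\[
e^h \le \int_\R\bigl\|M(\tau - \ii/2)^*\psi\bigr\|^2\,\frac{\pi\,d\tau}{2\cosh^2(\pi\tau)}.
\]
The weight no longer depends on $h$, so we can sum over an orthonormal eigenbasis of $H(0)$.
\end{proof}

\subsection{A Sharp Gagliardo--Nirenberg Inequality}

For $p > 2$, the Gagliardo--Nirenberg inequality controls the $L^p$ norm of $\nabla u$ by the $L^\infty$ and $H^{p/2}$ norms of $u$, up to a constant (see~\cite{BM}). For the following maps of modulus one, Lemma~\ref{lem:main} gives the best constant.

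\begin{corollary}
\label{cor:gn}
Let $p \ge 3$. Let $u$ be a smooth map from $\T^\nu$ to the unit circle in $\C$, or from $\T$ to the unit sphere in $\R^N$. Then
\[
\int|\nabla u|^p\,d\theta \le \sum_n|n|^p\,|\hat u(n)|^2.
\]
Equality holds for $u = e^{\ii n\cdot\theta}$, and the inequality is false for $2 < p < 3$.
\end{corollary}
\begin{proof}
In the first case, apply Lemma~\ref{lem:main} with $d = 1$, $G = u$ and $f(x) = |x|^p$. The vector $-\ii\bar u\nabla u$ is real and has length $|\nabla u|$. Now average over unit vectors $\alpha$, using that the average of $|\alpha\cdot y|^p$ is a fixed positive multiple of $|y|^p$.

In the second case, choose pairwise anticommuting Hermitian unitaries $P_1, \dots, P_N$ of some size $d$, and put $G := \sum_j u_jP_j$. Then $G$ is unitary, $(-\ii G'G^*)^2 = G'(G')^* = |u'|^2I$, and $\|G_n\|_F^2 = d\,|\hat u(n)|^2$. Apply Lemma~\ref{lem:main} with $\alpha = 1$ and the same $f$.

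Finally, for $u = e^{\ii(2\theta + \varepsilon\sin\theta)}$ the right side minus the left side is
\[
\tfrac{\varepsilon^2}{4}\bigl(f(3) - 2f(2) + f(1) - f''(2)\bigr) + O(\varepsilon^4).
\]
For $2 < p < 3$ the function $f''$ is strictly concave on $[1, 3]$, so this is negative for small $\varepsilon \ne 0$.
\end{proof}

\subsection{Zhang's Conjecture in Degree Six}

For $X \in \Herm^d$, let $\lambda_1(X) \ge \dots \ge \lambda_d(X)$ be its eigenvalues. The case $r = d$ of the next theorem is the degree-six case of~\cite{KM}.

\begin{theorem}
\label{thm:six}
For all $A, B \in \Herm^d$ and $1 \le r \le d$,
\[
\sum_{i=1}^r\lambda_i\bigl((A + B)^6\bigr) \le \sum_{i=1}^r\lambda_i\Bigl(\re\sum_{\ell=0}^6\binom{6}{\ell}A^\ell B^{6-\ell}\Bigr).
\]
\end{theorem}
\begin{proof}
Write $Q_j := Q_j(A, B)$, $S_j := Q_j^*Q_j$ and $\D X := [B, [B, X]]$, so that $S_1 = (A + B)^2$. We use the following observation of Zhang~\cite[Lemma~2.3]{Zhang}. If $\psi_1, \dots, \psi_d$ are orthonormal eigenvectors of $X \in \Herm^d$, listed in order of decreasing eigenvalue, then
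\begin{equation}
\label{eq:flux}
\sum_{i \le r}\psi_i^*(\D X)\psi_i = 2\sum_{i \le r < j}\bigl(\lambda_i(X) - \lambda_j(X)\bigr)|\psi_i^*B\psi_j|^2 \ge 0.
\end{equation}
We apply it twice, passing through the Hermitian matrix $Y := S_2 + \frac23\D S_1$.

To a polynomial $P = \sum c_{ij}\xi^i\eta^j$ associate the matrix $\widehat P := \sum c_{ij}Q_i^*Q_j$. From $Q_{j+1} = AQ_j + Q_jB$ we get $Q_i^*Q_{j+1} - Q_{i+1}^*Q_j = [Q_i^*Q_j, B]$. Put $p := \xi\eta$ and $s := (\xi - \eta)^2$. Then $\widehat{p^j} = S_j$ and $\widehat{sP} = \D\widehat P$, and in particular $\widehat{s^j} = 0$ for $j \ge 1$. The identity $\xi^6 + \eta^6 = 2p^3 + 9sp^2 + 6s^2p + s^3$ now gives
\begin{equation}
\label{eq:R6}
\re Q_6 = S_3 + \tfrac92\D Y.
\end{equation}
For $\rho \ge 0$, the matrix $V_j := (Q_{j+2} - \rho Q_j)^*(Q_{j+2} - \rho Q_j) \succeq 0$ is associated with the polynomial $p^j((p - \rho)^2 - \rho s)$. Expanding $V_0 \succeq 0$ and $V_1 + \frac{\rho}{2}V_0 \succeq 0$ yields
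\begin{equation}
\label{eq:tangents}
S_2 \succeq 2\rho S_1 - \rho^2I, \qquad S_3 \succeq \tfrac32\rho Y - \tfrac12\rho^3I.
\end{equation}

Let $\psi_i$ be the eigenvectors of $S_1$. The first inequality in~\eqref{eq:tangents}, with $\rho = \lambda_i(S_1)$, gives $\psi_i^*S_2\psi_i \ge \lambda_i(S_1)^2$. By Ky Fan's maximum principle and~\eqref{eq:flux},
\begin{equation}
\label{eq:stepone}
\sum_{i \le r}\lambda_i(Y) \ge \sum_{i \le r}\psi_i^*Y\psi_i \ge \sum_{i \le r}\lambda_i(S_1)^2 \qquad (1 \le r \le d).
\end{equation}
Next let $\chi_i$ be the eigenvectors of $Y$. The second inequality in~\eqref{eq:tangents}, with $\rho = \lambda_i(Y)_+^{1/2}$, gives $\chi_i^*S_3\chi_i \ge \lambda_i(Y)_+^{3/2}$. By Ky Fan's principle, \eqref{eq:R6} and~\eqref{eq:flux},
\[
\sum_{i \le r}\lambda_i(\re Q_6) \ge \sum_{i \le r}\lambda_i(Y)_+^{3/2} \ge \sum_{i \le r}\lambda_i(S_1)^3.
\]
The last step follows from~\eqref{eq:stepone}, because the increasing convex function $x \mapsto x_+^{3/2}$ preserves weak majorization~\cite[Chapter~II]{Bhatia}. Since $S_1^3 = (A + B)^6$, this is the claim.
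\end{proof}

\end{document}
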